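\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Airy polar coordinates and WKB-methods]{Airy polar coordinates and WKB-methods: The simple turning point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorems of Kristiansen and Szmolyan on the passage of the unstable manifold of $\epsilon^2x''+\mu(t)x=0$ through a simple turning point. After Langer's change of variable, we use polar coordinates in which the unit circle is replaced by the spiral traced by the Airy function and its derivative. The angle then solves a scalar equation with a thin attracting strip, which extends across the turning point. This observation replaces both the blowup analysis and the integral equations of the classical theory. We need only $\mu\in C^3$ for the uniform expansion. For $\mu\in C^\infty$, we obtain remainders that are smooth in $\epsilon$, and not only in $\epsilon^{1/3}$.
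\end{abstract}
\maketitle

\section{Introduction}

In this paper, we study the equation
\begin{equation}\label{eq:second}
\epsilon^2x''+\mu(t)x=0,\qquad 0<\epsilon\ll1,
\end{equation}
where the real function $\mu$ has a simple zero: $\mu(0)=0$, $\mu'(0)>0$. Solutions behave exponentially to the left of this turning point and oscillate to the right of it. The model case $\mu(t)=t$ is solved by the Airy functions $\Ai(-\epsilon^{-2/3}t)$ and $\Bi(-\epsilon^{-2/3}t)$.

\subsection{The Schr\"odinger equation and WKB}
With $\mu=E-V$, equation \eqref{eq:second} is the Schr\"odinger equation at energy $E$. To find eigenvalues, one has to follow the solution that decays to the left into the region $\mu>0$. The WKB connection formula says that it becomes, to leading order, a multiple of
\[
\mu(t)^{-1/4}\cos\Big(\frac1\epsilon\int_0^t\sqrt{\mu(u)}\,du-\frac\pi4\Big).
\]
Kristiansen and Szmolyan \cite{KS} formulated this as a problem about the unstable manifold $W^u$ of the $t$-axis in the slow-fast system
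\begin{equation}\label{eq:system}
\dot x=y,\qquad \dot y=-\mu(t)x,\qquad \dot t=\epsilon.
\end{equation}
Their main result \cite[Theorem 3.1]{KS} describes a solution within $W^u$ on a full neighborhood of $t=0$. Their second result \cite[Theorem 3.2]{KS} shows that the corrections to the connection formula are smooth in $(\epsilon^{1/3},E)$. We prove both.

\subsection{A polar view of the turning point problem}
Langer's change of variable \cite{Langer} takes \eqref{eq:second} to $w''+Q(s)w=0$ with $Q(s)=s+\Oh(\epsilon^{4/3})$. This step is a short calculation. The work lies in controlling the perturbation on an interval of length of order $\epsilon^{-2/3}$, along which the equation changes type.

Let $A(s)=\Ai(-s)$. The curve $(A,A')$ is transverse to the rays through the origin, because
\[
K(s):=A'(s)^2+sA(s)^2=\int_{-\infty}^sA(u)^2\,du>0.
\]
We may therefore use it in place of the unit circle and write $(w,w')=R\cdot(A(\sigma),A'(\sigma))$. The angle $\sigma$ satisfies
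\begin{equation}\label{eq:idea}
(\sigma-s)'=-\frac{A(\sigma)^2}{K(\sigma)}\,\big(\sigma-Q(s)\big).
\end{equation}
The coefficient $A^2/K$ is nonnegative in the hyperbolic and in the elliptic regime alike. Hence, if $|Q(s)-s|\le P$, then \emph{the strip $|\sigma-s|\le P$ is forward invariant}. This is our basic error estimate. Once $\sigma$ is known, $R$ is found by a quadrature.

For the smoothness statement, we improve the change of variable, following Cherry \cite{Cherry}, until the strip is thinner than every power of $\epsilon$. Very crude bounds on derivatives are then sufficient.

\subsection{Other approaches to turning point problems}
The proof in \cite{KS} uses a blowup with three charts, center manifolds of hyperbolic and elliptic type (the latter obtained by Borel--Laplace summation), a quasi-diagonalization in two variables, and an analysis of resonant terms. None of these is needed here.

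The shortest earlier route that we know to the uniform Airy approximation is that of Langer and Olver \cite[Chapter 11]{Olver}, see also \cite{Yafaev,DGS}. It is the closest to ours, and we share its change of variable. It continues by turning the equation into a Volterra integral equation with a kernel built from $\Ai$ and $\Bi$. The kernel is bounded by means of auxiliary weight and modulus functions, and the equation is solved by iteration. We replace these three steps by the sign in \eqref{eq:idea}. In particular, we never have to balance a growing Airy function against a decaying one. The classical error bounds also do not address derivatives with respect to $\epsilon$. Sussman \cite{Sussman} obtains such derivatives, for much more general transition points, from polyhomogeneous expansions on a blown-up space.

Our coordinates are a variant of those of Pr\"ufer \cite{Pruefer}, and adapting the phase to a solvable equation is the idea of the variable phase method \cite{Calogero}. Comparison arguments also have a history in asymptotics. Hethcote \cite{Hethcote} used them to locate zeros of special functions. Finster and Smoller \cite{FS} used invariant disks of the Riccati flow to control glued WKB and Airy approximations. The Airy phase functions of Chow and Bremer \cite{CB} are different from $\sigma$: they are exact versions of Cherry's change of variable and solve an equation of third order. We have not seen \eqref{eq:idea} used for the turning point problem. Our contribution is this proof; we do not claim the asymptotic formulas as new.

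\subsection{Overview}
In Section~\ref{sec:polar}, we introduce the polar coordinates and apply them to perturbations of the Airy equation. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:disc} contains a brief discussion.

\section{A polar coordinate approach to WKB}\label{sec:polar}

Throughout, $\jb s=1+|s|$, the letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. Put
\[
H_-(s)=A(s)=\Ai(-s),\qquad H_+(s)=(\Ai-i\Bi)(-s).
\]
Both functions solve $w''+sw=0$ and have real part $A$. We write $H,H'$ for $H_-,H_-'$ when $s\le0$, and for $H_+,H_+'$ when $s>0$. We use two standard facts, see \cite[\S\S9.2, 9.7, 9.9]{DLMF}.
\begin{itemize}
\item[(A1)] $A>0$ on $(-\infty,1]$ and $A'>0$ on $(-\infty,0]$. Moreover, $H_+$ and $H_+'$ have no real zeros, since the Wronskian of $\Ai$ and $\Bi$ is nonzero.
\item[(A2)] Let $\kappa_-=1$, $\kappa_+=i$, $c_-=1/(2\sqrt\pi)$ and $c_+=e^{-i\pi/4}/\sqrt\pi$. For $\pm s>0$ and $j=0,1$,
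\begin{equation}\label{eq:airy}
H^{(j)}(s)=c_\pm\kappa_\pm^j\,|s|^{(2j-1)/4}\exp\Big(\kappa_\pm\int_0^s\sqrt{|u|}\,du\Big)\,G_j^\pm(|s|^{-3/2}),
\end{equation}
where $G_j^\pm\in C^\infty([0,\infty))$ and $G_j^\pm(0)=1$.
\end{itemize}
Here (A2) is the usual asymptotic expansion \cite[(9.7.5), (9.7.6), (9.2.11)]{DLMF}. That expansion holds in complex sectors and can therefore be differentiated termwise, which gives the smoothness at $0$. By (A1), the functions $G_j^\pm$ have no zeros.

The function $K=(A')^2+sA^2$ is positive, since $K'=A^2$ and $K(-\infty)=0$. On $(-\infty,1]$ we put $m=A'/A$, so that $-m'=m^2+s=K/A^2$. By (A2), we have $m=|s|^{1/2}+\Oh(|s|^{-1})$ as $s\to-\infty$, and $K\sim\pi^{-1}s^{1/2}$ as $s\to\infty$. Together with (A1) and (A2), this gives
\begin{align}
0<-m'=K/A^2&\le C\jb s^{-1/2}&&\text{for }s\le1,\label{eq:left}\\
|AA'|/K&\le C\jb s^{-1/2}&&\text{for }s\ge-1,\label{eq:right}\\
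|H'|&\asymp\jb s^{1/2}|H|&&\text{for }s\in\R.\label{eq:HH}
\end{align}

\begin{lemma}\label{lem:strip}
Let $Q$ be real and continuous on $[s_0,s_1]$, with $|Q(s)-s|\le P$. Then every solution of
\begin{equation}\label{eq:polar}
\sigma'=1-(\sigma-Q)\frac{A^2}{K}(\sigma),\qquad R'=(\sigma-Q)\frac{AA'}{K}(\sigma)\,R
\end{equation}
starting at $s=s_0$ exists on $[s_0,s_1]$, and the following holds.
\begin{enumerate}
\item The function $w=RA(\sigma)$ satisfies $w'=RA'(\sigma)$ and $w''+Qw=0$.
\item We have $\sigma(s)-s\le\max\{\sigma(s_0)-s_0,P\}$. Moreover, the distance $d=\max\{|\sigma-s|-P,0\}$ to the strip satisfies
\begin{equation}\label{eq:contract}
d(s)\le d(s_0)\exp\Big(-\int_{s_0}^s\frac{A^2}{K}(\sigma(u))\,du\Big).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
With $A,A',K$ evaluated at $\sigma$, we find from \eqref{eq:polar} that
\[
(RA)'=RA',\qquad (RA')'=RA\Big((\sigma-Q)\frac{(A')^2+\sigma A^2}{K}-\sigma\Big)=-QRA.
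\]
This is (1). Wherever $d>0$, the number $\sigma-Q$ has the sign of $\sigma-s$ and modulus at least $d$. Hence $d'\le-(A^2/K)\,d\le 0$ at all such points, which proves (2). In particular $\sigma$ stays bounded. As the equation for $R$ is linear, the solution exists on $[s_0,s_1]$.
\end{proof}

Next, we translate closeness of the angle into closeness of the solution.

\begin{lemma}\label{lem:amp}
In Lemma~\ref{lem:strip}, suppose that $|\sigma-s|\le P$ on a subinterval $J$ with $0\in J\subset[-L,L]$, where $L\ge1$ and $\eta:=P\sqrt L\le1$. Suppose also that $R(0)=1$. Then, with an absolute constant $C$,
\[
|w^{(j)}(s)-A^{(j)}(s)|\le C\eta\,|H^{(j)}(s)|,\qquad s\in J,\quad j=0,1.
\]
\end{lemma}
\begin{proof}
Notice that $P\le1$ and $P\int_J\jb u^{-1/2}du=\Oh(\eta)$.

Let $s\ge0$. Since $|\sigma-Q|\le2P$, \eqref{eq:right} and \eqref{eq:polar} give $R=1+\Oh(\eta)$. By the mean value theorem, (A2) and $A''=-sA$,
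\[
|A^{(j)}(\sigma)-A^{(j)}(s)|\le CP\jb s^{(2j+1)/4}\le C\eta\,|H^{(j)}(s)|.
\]
The claim follows, as $w^{(j)}=RA^{(j)}(\sigma)$ and $|A^{(j)}|\le|H^{(j)}|$.

Let $s\le0$. By \eqref{eq:left}, $w'/w=m(\sigma)=m(s)+\Oh(P\jb s^{-1/2})$. Integrating from $0$ to $s$ gives $w=A(s)(1+\Oh(\eta))$. Since $m(s)\ge m(0)>0$, we also have $w'=m(\sigma)w=A'(s)(1+\Oh(\eta))$.
\end{proof}

\section{The turning point: main results}\label{sec:main}

We fix $0<\nu<T$ and assume that
\begin{equation}\label{eq:mu}
\mu(t)=t\,\widehat\mu(t),\qquad\widehat\mu>0\ \text{ on }[-T,\nu].
\end{equation}
If $\mu(0)=0$ and $\mu'(0)>0$, this holds for all small $T$. Moreover, $\widehat\mu\in C^{k-1}$ when $\mu\in C^k$. We parametrize solutions of \eqref{eq:system} by $t$, so that $y=\epsilon x'$.

The manifold $W^u$ of \cite{KS} is any unstable manifold provided by Fenichel's theory \cite{Fenichel} over a compact interval in $t<0$, continued by the flow. We take $-T$ in this interval. Then $W^u$ is the line bundle formed by the solutions with
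\begin{equation}\label{eq:entry}
y(-T)=h\,x(-T),
\end{equation}
where $h=h(\epsilon)\to\sqrt{-\mu(-T)}$ as $\epsilon\to0$. If $\mu=\mu(t,E)$ is $C^\infty$, then $h(\epsilon,E)$ is taken to be $C^M$ up to $\epsilon=0$, for any prescribed $M$. We cover all these choices at once. Fix $0<h_-<h_+$. From now on, \emph{$W^u$ is the bundle defined by \eqref{eq:entry} for an arbitrary $h\in[h_-,h_+]$}, and all estimates are uniform in $h$. The fiber over $t=\nu$ is denoted by $W^u(\nu)$. Finally, we put
\[
\tau=\epsilon^{-2/3}t,\qquad \Delta(t)=\int_0^t\big(\sqrt{|\mu(u)|}-\sqrt{|u|}\big)du,\qquad \Psi=\frac1\epsilon\int_0^\nu\sqrt{\mu(u)}\,du-\frac\pi4.
\]

\begin{theorem}\label{thm:one}
Suppose that $\mu\in C^3$ satisfies \eqref{eq:mu} and $\mu'(0)=1$. Fix $\delta>0$ and let
\[
J_1=[-\nu,-(\epsilon/\delta)^{2/3}],\quad J_2=[-(\epsilon/\delta)^{2/3},(\epsilon/\delta)^{2/3}],\quad J_3=[(\epsilon/\delta)^{2/3},\nu].
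\]
Then the following holds for all $0<\epsilon\ll1$.
\begin{enumerate}
\item $W^u$ contains a solution with the following expansions.
\begin{enumerate}
\item Uniformly for $t\in J_1$:
\begin{align*}
x(t)&=\widehat\mu(t)^{-1/4}\Ai(-\tau)\,e^{\Delta(t)/\epsilon}(1+\Oh(\epsilon^{2/3})),\\
y(t)&=-\epsilon^{1/3}\widehat\mu(t)^{1/4}\Ai'(-\tau)\,e^{\Delta(t)/\epsilon}(1+\Oh(\epsilon^{2/3})).
\end{align*}
\item Uniformly for $t\in J_2$:
\[
x(t)=\Ai(-\tau)+\Oh(\epsilon^{2/3}),\qquad y(t)=-\epsilon^{1/3}\big(\Ai'(-\tau)+\Oh(\epsilon^{2/3})\big).
\]
\item Uniformly for $t\in J_3$, with complex remainders:
\begin{align*}
x(t)&=\widehat\mu(t)^{-1/4}\re\Big((\Ai-i\Bi)(-\tau)\,e^{i\Delta(t)/\epsilon}(1+\Oh(\epsilon^{2/3}))\Big),\\
y(t)&=-\epsilon^{1/3}\widehat\mu(t)^{1/4}\re\Big((\Ai-i\Bi)'(-\tau)\,e^{i\Delta(t)/\epsilon}(1+\Oh(\epsilon^{2/3}))\Big).
\end{align*}
\end{enumerate}
\item The fiber over $t=\nu$ is
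\[
W^u(\nu)=\operatorname{span}\begin{pmatrix}\cos\Psi+\Oh(\epsilon)\\-\sqrt{\mu(\nu)}\sin\Psi+\Oh(\epsilon)\end{pmatrix}.
\]
\end{enumerate}
\end{theorem}

In the second result, $\mu$ and hence $\Psi$ depend on a parameter $E$. It ranges over a compact interval $D$, as in the restatement of \cite[Theorem 3.2]{KS} in \cite[Section 2]{KS2}.

\begin{theorem}\label{thm:two}
Suppose that $\mu(t,E)$ is $C^\infty$ and satisfies \eqref{eq:mu} for all $E\in D$. Let $h=h(\epsilon,E)$ be $C^M$ up to $\epsilon=0$, where $M\in\mathbb N\cup\{\infty\}$. Then there are $\epsilon_0>0$ and $C^M$-functions $\rho,\phi_1,\phi_2:[0,\epsilon_0)\times D\to\R$ such that, for $0<\epsilon<\epsilon_0$ and $E\in D$,
\[
W^u(\nu)=\operatorname{span}\begin{pmatrix}\cos\big(\Psi+\epsilon\phi_1(\epsilon,E)\big)\\
-\sqrt{\mu(\nu,E)}\,\big(1+\epsilon\rho(\epsilon,E)\big)\sin\big(\Psi+\epsilon\phi_2(\epsilon,E)\big)\end{pmatrix}.
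\]
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{KS} assumes that $\mu\in C^5$ and that $\nu,\delta$ are small, and it has $\Oh(\epsilon^{2/3})$ in item (2). Theorem 3.2 of \cite{KS} has corrections of the form $\epsilon^{2/3}\widetilde\phi(\epsilon^{1/3},E)$ with $\widetilde\phi\in C^M$. It follows from Theorem~\ref{thm:two} by setting $\widetilde\phi(r,E)=r\phi(r^3,E)$ for $\phi=\rho,\phi_1,\phi_2$.
\end{remark}

\begin{remark}
We have written item (1) in the form in which it is derived in \cite[Section 4]{KS}. Apart from misprints in the exponents, this differs from the printed statement only in (b), where the remainder appears there as a factor $1+\Oh(\epsilon^{2/3})$. The two forms of (b) are equivalent away from the zeros of $\Ai(-\tau)$ and $\Ai'(-\tau)$. At the zeros one must use the additive form, which is that of \cite[Lemma 4.4]{KS}. Indeed, let $\mu=t-t^2$ and let $J_2$ contain two consecutive zeros of $\Ai(-\tau)$. By Sturm's comparison theorem, no nontrivial solution of \eqref{eq:second} vanishes at both.
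\end{remark}

\section{Proofs of main results}\label{sec:proofs}

When the parameter $E$ is present, we suppress it. All estimates are then uniform in $E\in D$.

\subsection{Analysis in the Langer variable}
Let $\xi\in C^3([-T,\nu])$ with $\xi'>0$, and put $g=(\xi')^{-1/2}$. Consider the Liouville transformation
\begin{equation}\label{eq:liouville}
s=\epsilon^{-2/3}\xi(t),\qquad x=g\,w(s),\qquad y=\epsilon g^{-1}g'x+\epsilon^{1/3}g^{-1}w'(s).
\end{equation}
Since $x''=g''w+\epsilon^{-4/3}g^{-3}w''$, it takes \eqref{eq:second} to
\begin{equation}\label{eq:Q}
w''+Qw=0,\qquad Q=s+\epsilon^{-2/3}\mathcal D(\xi),\qquad \mathcal D(\xi):=\frac{\mu}{(\xi')^2}-\xi+\epsilon^2g^3g''.
\end{equation}
Langer's choice of $\xi$ is
\[
\xi_0(t)=t\,b(t),\qquad b(t)=\Big(\frac32\int_0^1\sqrt{u\,\widehat\mu(ut)}\,du\Big)^{2/3}>0.
\]
It satisfies
\begin{equation}\label{eq:langer}
\int_0^{\xi_0(t)}\sqrt{|u|}\,du=\int_0^t\sqrt{|\mu(u)|}\,du,\qquad \xi_0'=\sqrt{\widehat\mu/b},\qquad \xi_0(\xi_0')^2=\mu.
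\end{equation}
If $\mu\in C^3$, then $\widehat\mu,b\in C^2$, and the middle identity shows that $\xi_0\in C^3$. The last identity then gives $\mathcal D(\xi_0)=\Oh(\epsilon^2)$. Thus the next result applies with $\xi=\xi_0$ and $n=2$.

\begin{proposition}\label{prop:track}
Let $\xi$, which may depend on $\epsilon$, satisfy $\|\xi-\xi_0\|_{C^2}=\Oh(\epsilon^2)$ and $\mathcal D(\xi)=\Oh(\epsilon^n)$ on $[-T,\nu]$, where $n\ge2$. Then for $0<\epsilon\ll1$ there is a solution within $W^u$ such that, uniformly for $|t|\le\nu$,
\begin{equation}\label{eq:track}
\begin{aligned}
x&=g\re\big(H(s)(1+\Oh(\epsilon^{n-1}))\big),\\
y&=\epsilon g^{-1}g'x+\epsilon^{1/3}g^{-1}\re\big(H'(s)(1+\Oh(\epsilon^{n-1}))\big).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:Q}, Lemma~\ref{lem:strip} applies with $P=C\epsilon^{n-2/3}$ and $s_0=\epsilon^{-2/3}\xi(-T)$. By \eqref{eq:liouville}, the resulting solution satisfies \eqref{eq:entry} if we choose $\sigma_0=\sigma(s_0)$ such that
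\[
m(\sigma_0)=\epsilon^{-1/3}\big(g^2h-\epsilon gg'\big)\big|_{t=-T}\asymp\epsilon^{-1/3}.
\]
Since $m(s)\sim|s|^{1/2}$ as $s\to-\infty$, there is such a $\sigma_0$ with $-\sigma_0\asymp\epsilon^{-2/3}$.

We also have $-s_0\asymp\epsilon^{-2/3}$. If $c>0$ is small, the interval $s_0\le s\le s_0+c\epsilon^{-2/3}$ therefore ends before $t=-\nu$, and on it
\[
\sigma\le\max\{\sigma_0,s_0+P\}+(s-s_0)\le0.
\]
By \eqref{eq:left}, $(A^2/K)(\sigma)\ge1/C$ on this interval. Hence \eqref{eq:contract} gives, for all $t\ge-\nu$,
\[
d\le C\epsilon^{-2/3}\exp(-c\epsilon^{-2/3}/C)\le P,
\]
that is, $|\sigma-s|\le2P$. We scale the solution so that $R(0)=1$, and apply Lemma~\ref{lem:amp} on the image of $[-\nu,\nu]$, with $2P$ in place of $P$. Here $L\asymp\epsilon^{-2/3}$, so $\eta\asymp\epsilon^{n-1}$. Since $A^{(j)}=\re H^{(j)}$, we obtain $w^{(j)}=\re\big(H^{(j)}(1+\Oh(\epsilon^{n-1}))\big)$, which is \eqref{eq:track}.
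\end{proof}

\subsection{Analysis in the section $\{t=\nu\}$}
Define
\begin{equation}\label{eq:Z}
Z=\exp\Big(\frac{2i}{3\epsilon}\big(\xi^{3/2}-\xi_0^{3/2}\big)\Big)\begin{pmatrix}G_0^+\\ i\xi'\sqrt\xi\,G_1^++\epsilon g^{-1}g'G_0^+\end{pmatrix},
\end{equation}
where all functions of $t$ are evaluated at $\nu$, and $G_j^+$ is evaluated at $\epsilon\,\xi(\nu)^{-3/2}$.

\begin{cor}\label{cor:exit}
Under the assumptions of Proposition~\ref{prop:track}, $W^u(\nu)$ contains a vector $\re(e^{i\Psi}Z)+\Oh(\epsilon^{n-1})$, and $Z=(1,i\sqrt{\mu(\nu)})+\Oh(\epsilon)$.
\end{cor}
\begin{proof}
Insert \eqref{eq:airy} into \eqref{eq:track} at $t=\nu$ and divide by $\pi^{-1/2}\epsilon^{1/6}g\,\xi^{-1/4}$. Then use $\xi=\xi_0+\Oh(\epsilon^2)$ and \eqref{eq:langer}, by which $\Psi=\frac2{3\epsilon}\xi_0^{3/2}-\frac\pi4$ and $\xi_0'\sqrt{\xi_0}=\sqrt\mu$ at $t=\nu$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:one}}
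We take $\xi=\xi_0$ and $n=2$. Item (2) follows from Corollary~\ref{cor:exit}. For item (1), we only have to rewrite \eqref{eq:track} in terms of $\tau$. We have $s=b(t)\tau$, and both $b$ and $g$ are $1+\Oh(t)$ because $\mu'(0)=1$.

On $J_2$, $\tau$ is bounded, $s=\tau+\Oh(\epsilon^{2/3})$ and $g=1+\Oh(\epsilon^{2/3})$. This gives (b).

On $J_1\cup J_3$, the numbers $|s|^{-3/2}$ and $|\tau|^{-3/2}$ are bounded, and their difference is
\[
\Oh(|t||\tau|^{-3/2})=\Oh(\epsilon^{2/3}|\tau|^{-1/2})=\Oh(\epsilon^{2/3}).
\]
The values of $G_j^\pm$ at these two points therefore have ratio $1+\Oh(\epsilon^{2/3})$. By \eqref{eq:langer}, $g^{-4}s=\widehat\mu\,\tau$ and $\int_\tau^s\sqrt{|u|}\,du=\Delta(t)/\epsilon$. Hence \eqref{eq:airy} gives
\[
g^{1-2j}H^{(j)}(s)=\widehat\mu^{(2j-1)/4}H^{(j)}(\tau)\,e^{\kappa_\pm\Delta/\epsilon}(1+\Oh(\epsilon^{2/3})),\qquad j=0,1.
\]
Finally, $|\epsilon g^{-1}g'x|\le C\epsilon|H'(s)|$ by \eqref{eq:HH}. The first term of $y$ in \eqref{eq:track} can thus be absorbed into the second as a remainder $\Oh(\epsilon^{2/3})$. This gives (a) and (c). \qed

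\subsection{Completing the proof of Theorem~\ref{thm:two}}
We first carry out Cherry's improvement of $\xi_0$.

\begin{lemma}\label{lem:cherry}
There is a function $\xi=\xi_0+\epsilon^2\widetilde\xi(t,\epsilon,E)$, with $\widetilde\xi\in C^\infty$ up to $\epsilon=0$, such that $\mathcal D(\xi)=\Oh(\epsilon^n)$ for every $n$.
\end{lemma}
\begin{proof}
Suppose that $\xi=\xi_0+\Oh(\epsilon^2)$ is a polynomial in $\epsilon$ with smooth coefficients, and that $\mathcal D(\xi)=\epsilon^nq+\Oh(\epsilon^{n+1})$ with $n\ge2$. This holds for $\xi=\xi_0$ and $n=2$. Using $\zeta=\xi_0(t)$ as the variable, we find from \eqref{eq:Q} and \eqref{eq:langer} that
\[
\mathcal D(\xi+\epsilon^n\beta)=\epsilon^n\Big(q-\beta-2\zeta\frac{\partial\beta}{\partial\zeta}\Big)+\Oh(\epsilon^{n+1}).
\]
The bracket vanishes for $\beta(\zeta)=\int_0^1q(u^2\zeta)\,du$, which is smooth in $(\zeta,E)$. By induction, we obtain a formal power series in $\epsilon$. By Borel's lemma \cite[Theorem 1.2.6]{Hormander}, every such series with smooth coefficients is the Taylor series of a smooth function. We take $\xi$ to be this function.
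\end{proof}

We now regard $h\in[h_-,h_+]$ as an independent parameter. A smooth function of $(\epsilon,E,h)$, defined for small $\epsilon>0$, is called \emph{tempered} if each of its partial derivatives is $\Oh(\epsilon^{-N})$, where $N$ may depend on the derivative.

\begin{lemma}\label{lem:tempered}
The orthogonal projection $\Pi$ of $\R^2$ onto $W^u(\nu)$ is tempered.
\end{lemma}
\begin{proof}
Write a solution within $W^u$ as $(x,y)=r(\cos\theta,\sin\theta)$, with $r>0$ and $\theta(-T)=\arctan h$. It suffices to show that $\theta(\nu)$ is tempered. We claim that
\begin{equation}\label{eq:r}
r(u)\le C\epsilon^{-C}r(t)\qquad\text{for }-T\le u\le t\le\nu.
\end{equation}
On $[-T,0]$, both $x$ and $y$ are positive and increasing, so $r$ increases. On $[0,\nu]$, the function $\mathcal H=y^2+(\mu+\epsilon)x^2$ satisfies
\[
c(t+\epsilon)r^2\le\mathcal H\le Cr^2,\qquad |\mathcal H'|=|\mu'x^2+2xy|\le\frac{C\mathcal H}{t+\epsilon}.
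\]
Integrating the last inequality proves \eqref{eq:r}.

Next, $\theta'=F:=-\epsilon^{-1}(\sin^2\theta+\mu\cos^2\theta)$ and $\partial F/\partial\theta=-2r'/r$. For a derivative $\partial^\alpha$ with respect to $(\epsilon,E,h)$, $|\alpha|\ge1$, we therefore have
\[
(r^2\partial^\alpha\theta)'=r^2B_\alpha,
\]
where $B_\alpha$ is a polynomial in partial derivatives of $F$ and in derivatives of $\theta$ of orders $1,\dots,|\alpha|-1$. We integrate from $-T$ to $t$ and divide by $r(t)^2$. By \eqref{eq:r} and induction on $|\alpha|$, each $\partial^\alpha\theta$ is bounded by a power of $1/\epsilon$, uniformly in $t$.
\end{proof}

Take $\xi$ from Lemma~\ref{lem:cherry}. Then $Z$ in \eqref{eq:Z} is $C^\infty$ up to $\epsilon=0$. Put
\[
v=\re(e^{i\Psi}Z),\qquad f=\Pi v-v.
\]
Since $|f|$ is the distance from $v$ to $W^u(\nu)$, Corollary~\ref{cor:exit} shows that $f=\Oh(\epsilon^n)$ for every $n$. By Lemma~\ref{lem:tempered}, $f$ is also tempered. These two properties pass to each first order derivative $\partial f$. Indeed, Taylor's formula on a coordinate segment of length $\ell$ gives Landau's inequality
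\[
|\partial f|\le2\ell^{-1}\sup|f|+\ell\sup|\partial^2f|
\]
at its endpoints, with suprema taken over the segment, and we may choose $\ell=\epsilon^N$ with $N\ge2$ as large as we please. By induction, all derivatives of $f$ are $\Oh(\epsilon^n)$ for every $n$.

As $e^{-i\Psi}$ is tempered, it follows that
\[
\begin{pmatrix}z_1\\ i\sqrt{\mu(\nu,E)}\,z_2\end{pmatrix}:=Z+e^{-i\Psi}f
\]
defines functions $z_1,z_2$ of $(\epsilon,E,h)$ that are $C^\infty$ up to $\epsilon=0$ and equal to $1$ there. Consequently,
\[
\phi_j=\epsilon^{-1}\arg z_j,\qquad\rho=\epsilon^{-1}\big(|z_2/z_1|-1\big)
\]
are $C^\infty$ for small $\epsilon\ge0$. The nonzero vector $\Pi v=\re\big(e^{i\Psi}(Z+e^{-i\Psi}f)\big)$ spans $W^u(\nu)$, and $\Pi v/|z_1|$ has the form stated in the theorem. Substituting $h=h(\epsilon,E)$ completes the proof. \qed

\section{Discussion and future work}\label{sec:disc}

In this paper, we have tracked $W^u$ through a simple turning point by means of one scalar equation. The attraction in \eqref{eq:contract} explains why the choice of $W^u$ does not matter. The strip is invariant only in the forward direction, which reflects the familiar directionality of the connection formula.

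In \cite{KS2}, the corrections of order $\epsilon^{2/3}$ from \cite{KS} lead to a remainder $\Oh(\epsilon^{5/3})$ in the Bohr--Sommerfeld rule. The authors point out the discrepancy with the remainder $\Oh(\epsilon^2)$ in \cite{Yafaev}. Theorem~\ref{thm:two} shows that no fractional powers are needed at $t=\nu$, in agreement with the classical expansions. In Theorem~\ref{thm:one}, the remainders $\Oh(\epsilon^{2/3})$ arise only when \eqref{eq:track} is simplified and rewritten in terms of $\tau$.

Our argument uses the order of the real line, so it does not apply to complex $\mu$. Unlike the blowup method, it also depends on the linearity of the problem. On the other hand, if $A$ solves any comparison equation $A''+q(s)A=0$, then $K=(A')^2+qA^2$ satisfies $K'=q'A^2$. Similar coordinates are therefore available for other increasing $q$. It would be interesting to apply them to turning points of higher odd order.

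\begin{thebibliography}{99}
\bibitem{Calogero} F. Calogero, \emph{Variable Phase Approach to Potential Scattering}, Academic Press, 1967.
\bibitem{Cherry} T. M. Cherry, Uniform asymptotic formulae for functions with transition points, \emph{Trans. Amer. Math. Soc.} 68 (1950), 224--257.
\bibitem{CB} R. Chow and J. Bremer, Airy phase functions, preprint, University of Toronto.
\bibitem{DGS} T. M. Dunster, A. Gil and J. Segura, Simplified error bounds for turning point expansions, arXiv:1909.13415.
\bibitem{Fenichel} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979), 53--98.
\bibitem{FS} F. Finster and J. Smoller, Error estimates for approximate solutions of the Riccati equation with real or complex potentials, arXiv:0807.4406.
\bibitem{Hethcote} H. W. Hethcote, Bounds for zeros of some special functions, \emph{Proc. Amer. Math. Soc.} 25 (1970), 72--74.
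\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{KS} K. Uldall Kristiansen and P. Szmolyan, A dynamical systems approach to WKB-methods: The simple turning point, arXiv:2207.00252.
\bibitem{KS2} K. Uldall Kristiansen and P. Szmolyan, A dynamical systems approach to WKB-methods: The eigenvalue problem for a single well potential, arXiv:2501.10707.
\bibitem{Langer} R. E. Langer, On the asymptotic solutions of ordinary differential equations, with an application to the Bessel functions of large order, \emph{Trans. Amer. Math. Soc.} 33 (1931), 23--64.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 9, \texttt{https://dlmf.nist.gov/9}.
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{Pruefer} H. Pr\"ufer, Neue Herleitung der Sturm-Liouvilleschen Reihenentwicklung stetiger Funktionen, \emph{Math. Ann.} 95 (1926), 499--518.
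\bibitem{Sussman} E. Sussman, Full semiclassical asymptotics near transition points, arXiv:2312.00965.
\bibitem{Yafaev} D. R. Yafaev, The semiclassical limit of eigenfunctions of the Schr\"odinger equation and the Bohr--Sommerfeld quantization condition, revisited, arXiv:1009.1378.
\end{thebibliography}

\end{document}
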